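\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Splitting of Gorenstein singularities]{Splitting of Gorenstein singularities with constant total Milnor number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S30; Secondary 32S15, 14B07}
\keywords{Gorenstein singularity, Milnor number, non-splitting theorem}

\begin{abstract}
An isolated hypersurface singularity cannot split into several singular points while its total Milnor number stays constant. We show that this theorem of Gabrielov, Lazzeri and L\^e fails for Gorenstein singularities in every dimension $d\ge4$. For each $k$ we construct a smoothable one which splits into $k+1$ singular points, $k$ of them nodes, with contractible nearby fibre. We also give rational examples in every dimension $d\ge4$ and a Pfaffian example of codimension three.
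\end{abstract}

\maketitle

\section{Introduction}

The non-splitting theorem of Gabrielov, Lazzeri and L\^e \cite{Ga,La,Le} concerns a deformation $X_t$ of an isolated hypersurface singularity $(X_0,0)$. It says that if the Milnor numbers of the singular points of $X_t$ add up to $\mu(X_0,0)$, then $X_t$ has only one singular point. Thus a singularity cannot break up without creating homology in the nearby fibre. L\^e's proof rests on A'Campo's theorem on the Lefschetz number of the monodromy \cite{AC}.

The problem of how far this extends goes back to Buchweitz and Greuel \cite[7.2.5]{BG}. They showed that it fails for reduced curves. For instance, the three coordinate axes in $\C^3$ have $\mu=2$ and deform to a chain of three lines with two nodes. They asked whether an isolated complete intersection singularity can split in this way. The main theorem of \cite{CNOT} states that it cannot; we neither use nor reprove that result. Functions on singular spaces are treated, under extra hypotheses, in \cite{GLN}, and the effect of a splitting on the Milnor fibre is described in \cite{JT}. For isolated determinantal singularities, the constancy of the total vanishing Euler characteristic is equivalent to $\chi(X_t)=1$ (see \cite[Theorem 4.2]{NOT}).

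The three axes are Cohen--Macaulay but not Gorenstein. This leaves the question of whether the theorem holds for Gorenstein singularities, the standard class between the two just discussed. We know of no earlier treatment of this case. Here we answer it in the negative, and we show that the number of singular points is not even bounded in terms of the dimension. For every $d\ge4$ and $k\ge1$ we construct (Theorem \ref{main}) a smoothable Gorenstein isolated singularity of dimension $d$ and a deformation $X_t$ such that, for $t\ne0$:
\begin{enumerate}
\item $X_t$ has exactly $k+1$ singular points, the origin and $k$ nodes;
\item $X_t$ is contractible;
\item $\mu(X_0,0)=\mu(X_t,0)+k$.
\end{enumerate}
The construction starts from a family in which one node moves away from the origin along the fixed line of a $\C^*$-action. We place $k$ copies of it on a divisor, and contract that divisor to a Gorenstein point.

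Two natural further hypotheses do not restore the theorem. There are rational weighted homogeneous counterexamples in every dimension $d\ge4$ (Theorem \ref{rational}). There is also a counterexample of embedding codimension three (Theorem \ref{pfaffian}), which is the smallest codimension of a Gorenstein singularity that is not a complete intersection. We do not decide the question in dimensions $d\le3$.

\section{Gorenstein isolated singularities}

Let $(X_0,0)\subset(\C^N,0)$ be an isolated singularity of dimension $d\ge2$. A deformation of it is a germ $(\cX,0)\subset(\C^N\times\C,0)$, flat over $\C$, with special fibre $X_0$. We fix a small closed Milnor ball $B$ for $X_0$ and then a much smaller closed disc $D$. For $t\in D$, we write $X_t$ for the part of the fibre over $t$ that lies in $B$. A node is a hypersurface singularity of type $A_1$.

The Milnor number of a smoothing is the Betti number $b_d$ of its Milnor fibre. In general it depends on the smoothing, so the singular points of a family have to be smoothed together. A \emph{smoothing of the family} $X_t$ is a flat deformation $X_{t,\epsilon}$ over $(\C^2,0)$ with $X_{t,0}=X_t$ such that, for each small $t$, the fibre $X_{t,\epsilon}$ is smooth for all small enough $\epsilon\ne0$. It defines a Milnor number $\mu(X_t,x)$ at each point $x$ of the singular set $S(X_t)$. We say that:
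\begin{enumerate}
\item $X_t$ \emph{splits} if $S(X_t)$ has at least two points for $t\ne0$;
\item $X_t$ has \emph{constant total Milnor number}, with respect to a smoothing of the family, if $\sum_{x\in S(X_t)}\mu(X_t,x)=\mu(X_0,0)$ for all $t\in D$.
\end{enumerate}

Our examples are built from divisors in cones. Let $W$ be a connected projective manifold of dimension at least $2$ and let $L$ be an ample line bundle on it. We write line bundles additively. Put
$$
T=\Spec\bigoplus_{j\ge0}H^0(W,jL).
$$
This is a normal variety, obtained from the total space $\widetilde T$ of $-L$ by contracting the zero section $W$ to a point $0$. Hence $T^\circ=T\setminus\{0\}$ is a principal $\C^*$-bundle over $W$. The next lemma is standard.

\begin{lem}\label{gor}
Assume that $H^i(W,jL)=0$ for $0<i<\dim W$ and all $j\in\Z$. Let $r\in\Z$ and let $f$ be a non-zero section of the pull-back of $rL-K_W$ to $T^\circ\times\C$. Then the closure $\cZ\subset T\times\C$ of the zero scheme of $f$ is Gorenstein, of pure dimension $\dim W+1$.
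\end{lem}

\begin{proof}
The vanishing says that $T$ is Cohen--Macaulay (see \cite[\S3.1]{Ko}). On $T^\circ\times\C$, the pull-back of $L$ is trivial and the pull-back of $K_W$ is the canonical bundle. So the ideal sheaf $I$ of $\cZ$ is isomorphic to the canonical sheaf there. Both sheaves are the direct images of their restrictions to $T^\circ\times\C$, hence $I\cong\omega_{T\times\C}$. Finally, the quotient of a Cohen--Macaulay domain by a proper ideal isomorphic to its canonical module is Gorenstein of codimension one \cite[3.3.18]{BH}.
\end{proof}

In particular, if a fibre of a map $\cZ\to\C^e$ has codimension $e$, then it is cut out by a regular sequence. The map is then flat along that fibre, and the fibre is Gorenstein.

\section{The topology of the nearby fibre}

In this section we show that contractible fibres force the total Milnor number to be constant, and we give two criteria for contractibility. All the compact sets that occur are semianalytic, so they can be triangulated compatibly. The first lemma uses the decomposition of the fibre that appears in the proof of \cite[Theorem 4.2]{NOT}.

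\begin{lem}\label{additive}
Let $X_{t,\epsilon}$ be a smoothing of the family $X_t$. Let $F$ be the Milnor fibre of $(X_0,0)$ and let $F_x$ be that of $(X_t,x)$, for $x\in S(X_t)$. If $X_t$ is contractible, then
$$
H_i(F;\Z)\cong\bigoplus_{x\in S(X_t)}H_i(F_x;\Z)\qquad\text{for all } i\ge2.
$$
In particular, a family with contractible fibres has constant total Milnor number with respect to any smoothing.
\end{lem}

\begin{proof}
The parameters $(t,\epsilon)$ with singular fibre form a proper analytic subset of a small bidisc, so their complement is connected. By Ehresmann's theorem, $F$ is diffeomorphic to $X_{t,\epsilon}$ for small $\epsilon\ne0$.

Choose disjoint Milnor balls $B_x$ for $X_t$ at its singular points. For small $\epsilon$ we have $F_x=X_{t,\epsilon}\cap B_x$. Outside the interiors of these balls, $X_{t,\epsilon}$ and $X_t$ are diffeomorphic as manifolds with boundary. Excision gives
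$$
H_i\Big(X_{t,\epsilon},\bigsqcup_x F_x\Big)\cong H_i\Big(X_t,\bigsqcup_x X_t\cap B_x\Big).
$$
The right hand side vanishes for $i\ge2$, since $X_t$ and all the $X_t\cap B_x$ are contractible. The exact sequence of the pair on the left gives the result.
\end{proof}

We call a deformation $\cX\subset\C^N\times\C$ \emph{axial} if it is algebraic, every fibre contains the $z_1$-axis, and $\cX$ is invariant under an action
$$
\tau\cdot(z_1,\dots,z_N,t)=(z_1,\tau^{w_2}z_2,\dots,\tau^{w_N}z_N,t),\qquad\tau\in\C^*,
$$
with $w_2,\dots,w_N>0$.

\begin{lem}\label{axial}
If $\cX$ is axial, then $X_t$ and $\cX\cap(B\times D)$ are contractible, for any ball $B$ and any disc $D$ centred at the origin.
\end{lem}

\begin{proof}
Let $\tau$ decrease from $1$ to $0$. This preserves $B$, and it deformation retracts $X_t$ onto the disc $\Delta$ cut out by $B$ on the $z_1$-axis. It also deformation retracts $\cX\cap(B\times D)$ onto $\Delta\times D$.
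\end{proof}

The second criterion allows several axial families to be combined into one.

\begin{lem}\label{modification}
Let $\cX$ be a deformation of an isolated singularity which contains $\{0\}\times D$. Let $\rho:\cY\to\cX$ be a proper surjective holomorphic map such that:
\begin{enumerate}
\item $\rho$ is an isomorphism over $\cX\setminus(\{0\}\times D)$;
\item $\rho^{-1}(\{0\}\times D)$ is isomorphic over $D$ to a product $E\times D$;
\item $\cY\to D$ is smooth along $E\times\{0\}$, except at finitely many points $y_1,\dots,y_k$, where its germ is isomorphic over $D$ to the germ at the origin of an axial deformation.
\end{enumerate}
Then $X_t$ is contractible for all small $t$.
\end{lem}

\begin{proof}
We replace $\cY$ by $\rho^{-1}(B\times D)$ and denote its fibres by $Y_t$. Since $B$ is small, $Y_0$ is a regular neighbourhood of $E$, so $E\hookrightarrow Y_0$ is a homotopy equivalence (see \cite{Du}).

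In the axial model at $y_i$, choose a small Milnor ball $B_i$ for $Y_0$. Let $\mathcal U_i=\cY\cap(B_i\times D)$, and let $\mathcal V$ be the closure of $\cY\setminus\bigcup_i\mathcal U_i$. After shrinking $D$, Ehresmann's theorem shows that $\mathcal V\to D$ is a trivial bundle of manifolds with boundary. Hence the inclusions
$$
Y_t\cap\mathcal V\hookrightarrow\mathcal V,\qquad
Y_t\cap\mathcal V\cap\mathcal U_i\hookrightarrow\mathcal V\cap\mathcal U_i
$$
are homotopy equivalences. So is $Y_t\cap\mathcal U_i\hookrightarrow\mathcal U_i$, because both spaces are contractible by Lemma \ref{axial}. Gluing these equivalences, we see that $Y_t\hookrightarrow\cY$ is a homotopy equivalence for every $t\in D$.

Taking $t=0$, we find that $E\times\{0\}\hookrightarrow\cY$ is a homotopy equivalence. The same then holds for the homotopic inclusion $E\times\{t\}\hookrightarrow\cY$, and therefore for $E\times\{t\}\hookrightarrow Y_t$. Since $X_t$ is obtained from $Y_t$ by collapsing $E\times\{t\}$ to a point, it is contractible.
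\end{proof}

\section{Splitting into many points}

We fix $d\ge4$ and $k\ge1$, and we set
$$
n=d-1,\qquad r=4n-11\ge1,\qquad s=(r-1)k+n>0.
$$
Let $W_0$ be the $\PP^n$-bundle over $\PP^2$ with homogeneous coordinates $p=(p_0,p_1,p_2)\ne0$ on the base and $(\xi_1,\dots,\xi_n,w)\ne0$ on the fibre, of degrees
$$
\deg p_i=P,\qquad\deg\xi_j=H-4P,\qquad\deg w=H,
$$
where $P,H$ is a basis of the Picard group. It is a toric manifold of dimension $d+1$, and
$$
K_{W_0}=(4n-3)P-(n+1)H.
$$
The sections of $H$ are spanned by $w$ and the monomials $\xi_jp^\alpha$ with $|\alpha|=4$. They define a birational morphism which contracts the plane $C=\{\xi=0\}$ to a point. Thus $P$ is nef, $H$ is nef and big, and $aP+bH$ is very ample for $a,b\ge1$.

A general member of $|kH|$ is smooth and disjoint from $C$. Let $g:W\to W_0$ be the cyclic covering of degree $k$ branched along it. Then $W$ is smooth, and $g^{-1}(C)$ consists of $k$ disjoint planes $C_1,\dots,C_k$, near each of which $g$ is an isomorphism. We keep the same names for line bundles and sections pulled back to $W$. Put $L=P+kH$. Since $K_W=K_{W_0}+(k-1)H$, we have
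\begin{equation}\label{degree}
rL-K_W=(s+2)H-8P.
\end{equation}

\begin{lem}\label{vanishing}
We have $H^i(W,jL)=0$ for $0<i<\dim W$ and all $j\in\Z$.
\end{lem}

\begin{proof}
Since $g_*\OO_W=\bigoplus_{\nu=0}^{k-1}\OO(-\nu H)$, this group is the direct sum of the groups
$$
H^i\big(W_0,\,jP+(jk-\nu)H\big),\qquad 0\le\nu\le k-1.
$$
If $j\ge1$, or if $j=\nu=0$, the line bundle is nef. Its higher cohomology then vanishes, because $W_0$ is toric \cite[9.2.3]{CLS}. In all other cases its inverse is nef and big, so its cohomology vanishes below the top degree by the Kawamata--Viehweg theorem.
\end{proof}

Let $T$ and $\widetilde T$ be as in Section 2. Let $y$ be the tautological section of the pull-back of $-L$ to $\widetilde T$, so that $W=\{y=0\}$. Choose general sections $a_1,\dots,a_n\in H^0(W_0,sH)$ and $b_0,b_1,b_2\in H^0(W_0,kH)$, and put
$$
q=\sum_{j=1}^na_j\xi_j^2,\qquad\lambda=b_0p_0+b_1p_1+b_2p_2.
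$$
The expressions
$$
\sigma_0=yp_0w^k,\qquad\sigma_1=yp_1w^k,\qquad\ell=y\lambda
$$
have degree zero. They are therefore functions on $T$, and they vanish at $0$. On $\widetilde T\times\C$ we define
$$
f=q+y^8w^{s+2+8k}\big((\sigma_0-t)\sigma_1+\ell\big).
$$
By \eqref{degree}, $f$ is a section of the pull-back of $rL-K_W$. Let $\cZ\subset T\times\C$ be the corresponding divisor. It contains $\{0\}\times\C$, and it is Gorenstein of dimension $d+2$ by Lemmas \ref{gor} and \ref{vanishing}. We denote by $X_{t,\epsilon}$ the fibres of
$$
(t,\ell):(\cZ,0)\to(\C^2,0),
$$
and we set $X_t=X_{t,0}$ and $\cX=\cZ\cap\{\ell=0\}$.

We first find a normal form for these equations. Let
$$
\widetilde A_2=\{(p_0,p_1,p_2,y,\xi):p\ne0\}/\C^*,
$$
where the $p_i$ have weight $1$, $y$ has weight $-1$ and the $\xi_j$ have weight $-4$. This is the total space of $\OO(-1)\oplus\OO(-4)^n$ over $\PP^2$.

\begin{lem}\label{normalform}
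The subschemes $\{q=0\}$ and $V=\{q=\lambda=0\}$ of $W$ are smooth outside $\bigcup_\nu C_\nu$, of codimensions $1$ and $2$. Moreover, each $C_\nu$ has a neighbourhood in $\widetilde T$ that is isomorphic to a neighbourhood of the zero section of $\widetilde A_2$, in such a way that $\lambda=p_2$, $\sigma_0=yp_0$, $\sigma_1=yp_1$, $\ell=yp_2$ and
\begin{equation}\label{local}
f=\sum_{j=1}^n\xi_j^2+y^8\big((\sigma_0-t)\sigma_1+\ell\big).
\end{equation}
\end{lem}

\begin{proof}
The sections $q$ form a linear system on $W$ with base locus $\bigcup_\nu C_\nu$, and the sections $\lambda$ form one without base points. So the first assertion is Bertini's theorem.

Near $C_\nu$ we identify $W$ with $W_0$ and set $w=1$. This identifies $\widetilde T$ with $\widetilde A_2$ near the zero section. The $a_j$ and $b_i$ become polynomials in the invariant monomials $\xi_jp^\alpha$. Their constant terms are non-zero, since they were chosen general. Hence the formula
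$$
(p_0,p_1,p_2,y,\xi)\longmapsto\big(p_0,\,p_1,\,\lambda,\,y,\,\sqrt{a_1}\,\xi_1,\dots,\sqrt{a_n}\,\xi_n\big)
$$
defines a $\C^*$-equivariant map over a neighbourhood of the zero section. It induces a linear automorphism of the zero section. Along it, the differential is block triangular with invertible diagonal blocks. So the map is an isomorphism between neighbourhoods of the zero section, and it gives the stated formulas.
\end{proof}

\begin{lem}\label{singular}
The germ $(X_0,0)$ is a Gorenstein isolated singularity of dimension $d$, $X_t$ is a deformation of it, and $X_{t,\epsilon}$ is a smoothing of this family. For $t\ne0$, the singular points of $X_t$ are the origin and $k$ nodes.
\end{lem}

\begin{proof}
A punctured neighbourhood of $0$ in $T$ is the part $y\ne0$ of a neighbourhood of the compact set $W$ in $\widetilde T$. There, the equation $\ell=0$ is equivalent to $\lambda=0$. We have $f|_W=q$. So, near any point of $W\setminus\bigcup_\nu C_\nu$, both $\{f=0\}$ and $\{f=\lambda=0\}$ are smooth over the $t$-line, by Lemma \ref{normalform}.

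Near $C_\nu$ we use \eqref{local}. Where $y\ne0$ we may set $y=1$. Then $\sigma_0,\sigma_1,\ell,\xi$ are coordinates, subject to $(\sigma_0,\sigma_1,\ell)\ne0$. Since $\partial f/\partial\ell=1$, the hypersurface $\{f=0\}$ is smooth there for each $t$. The fibre $X_t$ is given by
$$
\sum_{j=1}^n\xi_j^2+(\sigma_0-t)\sigma_1=0,\qquad(\sigma_0,\sigma_1)\ne(0,0).
$$
This is smooth for $t=0$. For $t\ne0$ it has exactly one singular point, a node at $\xi=0$, $(\sigma_0,\sigma_1)=(t,0)$.

Thus $X_0$ has dimension $d$ and is smooth outside the origin. By the remark after Lemma \ref{gor}, the map $(t,\ell)$ is flat and $X_0$ is Gorenstein. For fixed $t$, the fibre of $\cZ$ over $t$ is smooth outside the origin, and $\ell(0)=0$. By Sard's theorem, the discriminant of $(t,\ell)$ contains no line $\{t\}\times\C$. So $X_{t,\epsilon}$ is smooth for small $\epsilon\ne0$.

It remains to see that $X_t$ is singular at the origin. Let $\mathfrak m$ be the maximal ideal of $\OO_{X_t,0}$ and put $V^\circ=V\setminus\bigcup_\nu C_\nu$. Along $V^\circ$, the space $\{f=\lambda=0\}\subset\widetilde T$ is smooth, and $y$ is a reduced equation of $V^\circ$ in it. So $h\mapsto(h/y)|_{V^\circ}$ defines a linear map
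$$
\mathfrak m/\mathfrak m^2\to H^0(V^\circ,L),
$$
whose image contains the restriction of $H^0(W_0,L)$. Now $L$ is very ample on $W_0$, and $g(V)$ has pure dimension $d-1$. It is not a linear space, since it is singular along the line $C\cap\{\lambda=0\}$. Hence this restriction has dimension greater than $d$, and so does $\mathfrak m/\mathfrak m^2$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For every $d\ge4$ and $k\ge1$ there are a Gorenstein isolated singularity $(X_0,0)$ of dimension $d$, a deformation $X_t$ and a smoothing of this family such that, for all small $t\ne0$:
\begin{enumerate}
\item $X_t$ has exactly $k+1$ singular points, the origin and $k$ nodes;
\item $X_t$ is contractible;
\item $\mu(X_0,0)=\mu(X_t,0)+k$, so the total Milnor number is constant.
\end{enumerate}
\end{thm}

\begin{proof}
We take the family constructed above. Lemma \ref{singular} gives (1). Since a node has Milnor number $1$, (3) follows from (1) and (2) by Lemma \ref{additive}. We prove (2) by means of Lemma \ref{modification}.

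Let $\widetilde\cY=\{f=\lambda=0\}\subset\widetilde T\times\C$. The map $\widetilde\cY\to\cX$ is proper and is an isomorphism outside $\{0\}\times\C$, whose preimage is $V\times\C$. As we saw in the previous proof, $\widetilde\cY$ is smooth over the $t$-line along $V\times\{0\}$, except on the $k$ lines $C_\nu\cap V$.

Let $\widetilde A_1=\{p_2=0\}\subset\widetilde A_2$, the total space of $\OO(-1)\oplus\OO(-4)^n$ over $\PP^1$. Near each of the $k$ lines, $\widetilde\cY$ is the hypersurface
\begin{equation}\label{model}
\sum_{j=1}^n\xi_j^2+y^8(\sigma_0-t)\sigma_1=0
\end{equation}
in $\widetilde A_1\times\C$, and the line is the zero section of $\widetilde A_1$. The ring of regular functions on $\widetilde A_1$ is generated by
\begin{equation}\label{generators}
\sigma_0=yp_0,\qquad\sigma_1=yp_1,\qquad\xi_jp_0^{4-i}p_1^i\quad(1\le j\le n,\ 0\le i\le4).
\end{equation}
These functions define a proper map $\widetilde A_1\to A_1\subset\C^{5n+2}$, which contracts the zero section to the origin and is an isomorphism elsewhere. We perform this contraction on each of the $k$ lines, for all $t$. The result is a space $\cY$ with a map $\rho:\cY\to\cX$. It satisfies conditions (1) and (2) of Lemma \ref{modification}, where $E$ is obtained from $V$ by contracting the $k$ lines to points $y_1,\dots,y_k$.

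At each $y_\nu$, the germ of $\cY$ is that of the image of \eqref{model} in $A_1\times\C$. We check that this image is axial. The action
$$
\tau\cdot(p_0,p_1,y,\xi,t)=(p_0,\tau^2p_1,y,\tau\xi,t)
$$
multiplies the equation \eqref{model} by $\tau^2$. The generators \eqref{generators} have weights $0$, $2$ and $1+2i$, respectively. Finally, the $\sigma_0$-axis is the image of $\{p_1=0,\ \xi=0\}$, which satisfies \eqref{model} for every $t$. So condition (3) of Lemma \ref{modification} also holds, and $X_t$ is contractible.
\end{proof}

\begin{rem}
The local Milnor fibres in Lemma \ref{additive} are disjoint, so the decomposition given there is orthogonal for the intersection form. Thus each of the $k$ vanishing cycles of the nodes spans an orthogonal direct summand of the Milnor lattice of $(X_0,0)$.
\end{rem}

\section{Rational and Pfaffian singularities}

When two singular points are enough, the deformation itself can be taken to be axial. This gives short equations and singularities of a more special kind. By Lemma \ref{additive}, the families below have constant total Milnor number with respect to any smoothing that they admit.

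\begin{thm}\label{rational}
For every $d\ge4$ there is a rational, weighted homogeneous, Gorenstein isolated singularity of dimension $d$ with a deformation $X_t$ which, for $t\ne0$, is contractible and has exactly two singular points.
\end{thm}

\begin{proof}
Let $T$ be the cone over $\PP^1\times\PP^{d-1}$ for $L=\OO(1,1)$. It satisfies the hypothesis of Lemma \ref{gor}. Its coordinate ring is the weight zero part of $\C[p_0,p_1,y,\xi_1,\dots,\xi_{d-1}]$, where the $p_i$ have weight $1$ and the other variables have weight $-1$. This ring is generated by the $2d$ functions $\sigma_i=yp_i$ and $\xi_jp_i$. Put
$$
f_t=\sum_{j=1}^{d-1}\xi_j^{d-2}+y^{d-2}(\sigma_0-t)\sigma_1.
$$
This is a section of the pull-back of $\OO(0,d-2)=-2L-K_{\PP^1\times\PP^{d-1}}$. By Lemma \ref{gor}, it defines a flat family of Gorenstein subschemes $X_t\subset T$ of dimension $d$.

At a singular point of $X_t\setminus\{0\}$ we have $\xi=0$, and hence $y\ne0$. Setting $y=1$, we get the hypersurface
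$$
\sum_j\xi_j^{d-2}+(\sigma_0-t)\sigma_1=0,\qquad(\sigma_0,\sigma_1)\ne(0,0).
$$
It is smooth for $t=0$ and has exactly one singular point for $t\ne0$. The ideal of $X_t$ in $T$ is generated by the products $p^\alpha f_t$ with $|\alpha|=d-2$, which have order at least $d-2\ge2$. So $X_t$ has embedding dimension $2d$ at the origin, and is singular there.

The action $\tau\cdot(p_0,p_1,y,\xi)=(p_0,\tau^{d-2}p_1,y,\tau\xi)$ multiplies $f_t$ by $\tau^{d-2}$. It has weight zero on $\sigma_0$ and positive weight on the other generators, and the $\sigma_0$-axis lies in every $X_t$. So the family is axial, and $X_t$ is contractible by Lemma \ref{axial}.

The weights $d-2$ on the $p_i$, $0$ on $y$ and $2$ on the $\xi_j$ show that $X_0$ is weighted homogeneous. Finally, the hypersurface $\{f_0=0\}\subset\C^{d+2}$ is flat over the space of $(p_0,p_1,y)$. Each fibre is either smooth or the Fermat cone of degree $d-2$ in $d-1$ variables, which is rational. The total space of a flat family of rational singularities over a smooth base has rational singularities \cite{El}, and so does its quotient by a reductive group \cite{Bo}. Hence $X_0$ is rational.
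\end{proof}

The last example uses the classical fact that a tangent hyperplane to the Grassmannian of lines in $\PP^4$ is tangent along a whole plane (see \cite{Ei}). Let $G\subset\Lambda^2\C^5$ be the cone of decomposable bivectors, with coordinates $p_{ij}$. It is defined by the five $4\times4$ Pfaffians of the skew-symmetric matrix $(p_{ij})$. It is Gorenstein of dimension $7$ and smooth outside the origin.

\begin{thm}\label{pfaffian}
Let $X_t\subset G$ be the zero scheme of
$$
f_t=p_{12}-h_t,\qquad h_t=(p_{35}-t)p_{34}+p_{45}^2.
$$
Then $(X_0,0)$ is a Gorenstein isolated singularity of dimension $6$ and embedding codimension $3$. For $t\ne0$, the fibre $X_t$ is contractible, and its singular points are the origin and one node. The equation $f_t=\epsilon$ defines a smoothing of the family, and the total Milnor number is constant.
\end{thm}

\begin{proof}
The $X_t$ are hypersurfaces in $G$, so they form a flat Gorenstein family. Eliminating $p_{12}$ embeds $X_t$ in $\C^9$, with equations of order at least two. So the origin is singular, of embedding codimension $3$.

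We find the critical points of $f_t$ on $G\setminus\{0\}$. The tangent space of $G$ at $u\wedge v$ is $u\wedge\C^5+v\wedge\C^5$. Regard $df_t$ at this point as an alternating form on $\C^5$. Then the point is critical if and only if $u$ and $v$ lie in the kernel of this form. Now $df_t=e_1^*\wedge e_2^*-dh_t$, and $dh_t$ involves only $e_3^*,e_4^*,e_5^*$. If $dh_t\ne0$, the form has rank $4$, and the point is not critical. If $dh_t=0$, then $p_{34}=p_{45}=0$, $p_{35}=t$, and the kernel is spanned by $e_3,e_4,e_5$. So there is no critical point for $t=0$, and for $t\ne0$ the only one is $t\,e_3\wedge e_5$, with critical value $0$.

Near this point, $p_{13},p_{23},p_{15},p_{25},p_{34},p_{45},p_{35}$ are coordinates on $G$, and
$$
f_t=\frac{p_{13}p_{25}-p_{15}p_{23}}{p_{35}}-(p_{35}-t)p_{34}-p_{45}^2.
$$
Hence the point is a node. It also follows that $\{f_t=\epsilon\}$ is smooth for all $\epsilon\ne0$.

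Give $e_1,\dots,e_5$ the weights $2,2,1,3,-1$. Then $f_t$ has weight $4$, the coordinate $p_{35}$ has weight $0$, and all the other $p_{ij}$ have positive weight. The $p_{35}$-axis lies in every $X_t$. So the family is axial, and Lemmas \ref{axial} and \ref{additive} complete the proof.
\end{proof}

By a theorem of Serre, a Gorenstein singularity of embedding codimension at most two is a complete intersection. Theorem \ref{pfaffian} therefore shows that the non-splitting theorem fails in the first codimension in which the two classes differ.

\end{document}
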